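\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\tod}{\overset{\mathrm{D}}{\longrightarrow}}
\newcommand{\eqd}{\overset{\mathrm{D}}{=}}
\begin{document}

\title{Randomly Weighted Self-normalized L\'evy Processes\\ without Moment Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $V_t$ be a driftless subordinator, and let $U_t$ be obtained by multiplying its jumps by independent copies of a random variable $X$. We prove that if $U_t/V_t$ converges in distribution at $0$ or at $\infty$, then either $X$ is Cauchy or constant, or the Laplace exponent of $V_t$ is regularly varying. No moment or tail condition is imposed beyond the existence of $U_t$, and the two exceptions cannot be removed. We also obtain a necessary and sufficient condition for convergence, all the limit laws, and a form of Breiman's conjecture for weighted sums that is valid for non-integrable $X$.

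\textit{AMS Subject Classification:} 60G51; 60F05.

\textit{Keywords:} L\'evy process; self-normalization; Breiman's conjecture; regular variation; Cauchy distribution.
\end{abstract}

\section{Introduction and statements of the main results}

Fix a nonzero measure $\Lambda$ on $(0,\infty)$ with $\int\min(1,v)\Lambda(\dd v)<\infty$, and put $\overline\Lambda(x)=\Lambda(x,\infty)$. Let $V_t$ be the driftless subordinator with Laplace exponent
\[
\Phi(z)=\int_0^\infty(1-e^{-zv})\Lambda(\dd v),\qquad \RE z\ge0 .
\]
Give each jump of $V_t$ its own independent copy of a real random variable $X$, and set
\[
U_t=\sum_{s\le t}X_s\Delta V_s,\qquad T_t=U_t/V_t\qquad(0/0:=0).
\]
The series converges absolutely exactly when $E\Phi(|X|)<\infty$, which we assume throughout. This is automatic if $\Lambda$ is finite or $E|X|<\infty$. In statements about $t\searrow0$ we also assume $\overline\Lambda(0+)=\infty$. Thus $P\{V_t=0\}\to0$ in both limits.

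The question of when $T_t$ converges in distribution goes back to the weighted sums
\[
T(n)=\frac{\sum_{i=1}^nX_iY_i}{\sum_{i=1}^nY_i},
\]
where $\{X_i\}$ and $\{Y_i\}$ are independent i.i.d.\ sequences distributed as $X$ and $Y\ge0$. Breiman \cite{Brei} conjectured that a nondegenerate limit for a single integrable $X$ forces $P\{Y>x\}$ to be regularly varying with index in $(-1,0]$. Mason and Zinn \cite{MZ} proved this when $E|X|^p<\infty$ for some $p>2$. Under the same condition Kevei and Mason \cite[Theorem 1]{KM} treated $T_t$ at $0$ and at $\infty$, and they conjectured that $E|X|<\infty$ suffices. In \cite{KM16} they extended the result for sums to a class containing the $X$ of finite variance and those attracted to a stable law of index in $(1,2)$.

A recent preprint of Lenzi \cite{Len} claims Breiman's conjecture for every integrable $X$; see the account by Pavlenkov \cite{Pav}, who studies subsequences. I have not been able to consult \cite{Len}. As I recall it, it uses Mellin transforms, covers $T_t$ with $E|X|<\infty$ as well (including the correction in Remark \ref{R2}), and notes that a Cauchy $X$ prevents one from simply dropping the first moment. No priority is claimed here for the integrable case, and no result of \cite{Len} is used.

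Say that $X$ is of \emph{Cauchy type} if $Ee^{\ii uX}=e^{-cu}$, $u\ge0$, for some complex $c$. This means that $X$ is constant or has a Cauchy law with arbitrary location and scale. Our first theorem shows that these laws are the only obstruction.

\begin{theorem}\label{T1}
Assume that $X$ is not of Cauchy type and that $U_t/V_t\tod T$ as $t\searrow0$ (as $t\to\infty$). Then $\Phi$ is regularly varying at infinity (zero) with some index $\beta\in[0,1]$. More precisely:

(i) if $T$ is not of Cauchy type, then $\beta<1$ and $\overline\Lambda$ is regularly varying at zero (infinity) with index $-\beta$;

(ii) if $T$ is of Cauchy type, then $\beta=1$ and $\int_0^x\overline\Lambda(v)\dd v$ is slowly varying at zero (infinity).
\end{theorem}

\begin{remark}
The hypothesis on $X$ is optimal. If $X$ is of Cauchy type, then given $V_t>0$ the ratio $T_t$ has the law of $X$, whatever $\Lambda$ is. For characterizations of the Cauchy law by invariance under particular random averages, see \cite{Han,LP,LR}.
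\end{remark}

\begin{corollary}\label{C1}
Assume that $P\{Y>0\}>0$, that $X$ is not of Cauchy type, and that $T(n)\tod T$. If $T$ is not of Cauchy type, then $P\{Y>x\}$ is regularly varying at infinity with index in $(-1,0]$. Otherwise $E\min(Y,x)$ is slowly varying at infinity.
\end{corollary}

If $E|X|<\infty$, then $E|T|<\infty$, so a nondegenerate $T$ is not of Cauchy type. Hence Corollary \ref{C1} contains Breiman's conjecture. Our second theorem completes the description of the limits.

\begin{theorem}\label{T2}
Assume that $X$ is not of Cauchy type. Then $U_t/V_t$ converges in distribution as $t\searrow0$ (as $t\to\infty$) if and only if $\Phi$ is regularly varying at infinity (zero) with an index $\beta\in[0,1]$ and
\begin{equation}\label{lambda}
\frac{E\Phi(s(1-\ii X))}{\Phi(s)}\to\lambda\in\mathbb C\ \text{ as }s\to\infty\ (s\searrow0),\quad\text{with }\lambda=1\text{ if }\beta=0 .
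\end{equation}
In this case the law of the limit $T$ is determined by
\begin{equation}\label{law}
E\frac1{w-\ii T}=\frac{E(w-\ii X)^{\beta-1}}{\lambda+\beta\int_1^wE(x-\ii X)^{\beta-1}\dd x},\qquad w>0 .
\end{equation}
In particular $T\eqd X$ if $\beta=0$, and $T$ is of Cauchy type if $\beta=1$.
\end{theorem}

\begin{remark}\label{R2}
When $E|X|<\infty$, regular variation of $\Phi$ implies (\ref{lambda}) with $\lambda=E(1-\ii X)^\beta$; see the end of Section 4.4. This gives the statement conjectured in \cite[Remark 1]{KM}, with one correction. A constant limit corresponds to slow variation of $\int_0^x\overline\Lambda$, which is weaker than regular variation of $\overline\Lambda$ with index $-1$. The example $\Lambda=\delta_1$, $t\to\infty$, shows the difference.
\end{remark}

The proof of Theorem \ref{T1} works with the tail of the limit $T$ rather than that of $X$. Section 2 introduces subsequential limits of the rescaled exponent of $(U_t,V_t)$. Section 3 states the convolution equations that these limits satisfy. The proofs are in Section 4, and the Appendix contains the analytic lemmas that solve the equations. The last step is a Mercerian argument in the spirit of Drasin, Shea and Jordan; see \cite[Chapter 5]{BGT}.

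\section{Preliminaries}

\subsection{Transforms of $(U_t,V_t)$}

Put $s_*=\infty$ in the case $t\searrow0$ and $s_*=0$ in the case $t\to\infty$. Then $t=1/\Phi(s)$ tends to the relevant limit as $s\to s_*$. Let $\phi$ be the characteristic function of $X$. For $\RE a>0$ and $b\ge0$ we have $Ee^{-aV_t+\ii bU_t}=e^{-t\Psi(a,b)}$, where
\[
\Psi(a,b)=E\Phi(a-\ii bX)=\Phi(a)+D(a,b),\qquad D(a,b)=\int e^{-av}(1-\phi(bv))\Lambda(\dd v).
\]
Note that $\RE D\ge0$ for real $a$. With $M(\dd v)=v\Lambda(\dd v)$,
\begin{equation}\label{der}
\Phi'(a)=\int e^{-av}M(\dd v),\qquad \partial_a\Psi(a,b)=\int e^{-av}\phi(bv)M(\dd v),
\end{equation}
so $|\partial_a\Psi(a,b)|\le\Phi'(\RE a)$. Writing $V/(wV-\ii U)=\int_0^\infty Ve^{-s(wV-\ii U)}\dd s$ for $V>0$, we obtain
\begin{equation}\label{stj}
E\Big[\frac1{w-\ii T_t};V_t>0\Big]=t\int_0^\infty\partial_a\Psi(sw,s)e^{-t\Psi(sw,s)}\dd s,\qquad w>0 .
\end{equation}

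Let $G_X(y)=E(1-\ii yX)^{-1}=\int_0^\infty e^{-u}\phi(yu)\dd u$. We have
\[
\Big|\int_0^xe^{-u}\phi(yu)\dd u-G_X(y)(1-e^{-x})\Big|\le2\min(x,e^{-x})\le6xe^{-x}.
\]
Taking $x=sv$ and integrating against $\Lambda$ gives
\begin{equation}\label{prim}
\Big|\int_0^s\partial_a\Psi(u,uy)\dd u-G_X(y)\Phi(s)\Big|\le6s\Phi'(s).
\end{equation}
Finally, $|e^z+e^{-z}-2|=2(\cosh\RE z-\cos\IM z)$. Hence $\gamma(s)=\Psi(s,sy)$ satisfies, for $0<u<s$,
\begin{equation}\label{second}
|\gamma(s+u)+\gamma(s-u)-2\gamma(s)|\le|\Phi(s+u)+\Phi(s-u)-2\Phi(s)|+2\RE D(s,uy).
\end{equation}

\subsection{Rescaled limits}

From now on we assume $T_t\tod T$, except in the sufficiency part of Proposition \ref{P3}. For $y>0$ put
\[
G(y)=E\frac1{1-\ii yT},\qquad H(y)=1-\RE G(y)=E\frac{y^2T^2}{1+y^2T^2},
\]
\[
h(y)=E\min\{1,y(1+|T|)\}.
\]
The letter $C$ denotes constants that may change from line to line.

\begin{lemma}\label{L1}
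There are $C,y_0>0$ with the following property. For each $y\le y_0$ and all $s$ close enough to $s_*$,
\[
|D(a,b)|\le Ch(y)\Phi(s)\qquad\text{whenever }|a-s|\le s/2,\ 0\le b\le ys .
\]
Moreover $\limsup_{s\to s_*}\RE D(s,sy)/\Phi(s)\le CH(y)$.
\end{lemma}

\begin{proof}
Take $t=1/\Phi(s)$. Then $t|\Phi(a)|\le C$, and
\[
|e^{-t\Phi(a)}(1-e^{-tD(a,b)})|=|Ee^{-aV_t}(1-e^{\ii bU_t})|\le2E\min(1,y|T_t|).
\]
The right side is eventually at most $3h(y)$. Since $D$ is continuous and $D(a,0)=0$, the first bound follows for small $y$. The second follows in the same way from
\[
e^{-1}(1-e^{-t\RE D(s,sy)})\le Ee^{-sV_t}(1-\cos syU_t)\le2E\min(1,y^2T_t^2).\qedhere
\]
\end{proof}

For $r>0$ put $\Phi^r(a)=\Phi(ra)/\Phi(r)$ and $\Psi^r(a,b)=\Psi(ra,rb)/\Phi(r)$. These are the exponents of $(rU_{t/\Phi(r)},rV_{t/\Phi(r)})$, so (\ref{der})--(\ref{second}) apply to them. A \emph{profile} is a locally uniform limit $(\Phi_0,\Psi_0)$ of $(\Phi^{r_n},\Psi^{r_n})$ on $\{\RE a>0,\ b\ge0\}$ along a sequence $r_n\to s_*$.

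Every sequence $r_n\to s_*$ has a subsequence that produces a profile. Indeed, $\Phi^r(a)\le\max(1,a)$ for $a>0$, and (\ref{der}) controls the dependence on $a$. By the Cauchy--Schwarz inequality, $d=\Psi^r(1,\cdot)-1$ satisfies
\[
|d(b+b')-d(b)|\le|d(b')|+2|d(b)d(b')|^{1/2}.
\]
So Lemma \ref{L1} gives local boundedness and asymptotic equicontinuity in $b$, and the Arzel\`a--Ascoli theorem applies.

For each profile, $\Phi_0$ is a Bernstein function with $\Phi_0(1)=1$. It may be constant, bounded, or have $\Phi_0(0+)>0$. By the continuity theorem for Laplace transforms, (\ref{der}) holds for $(\Phi_0,\Psi_0)$ with a measure $M_0$ on $[0,\infty)$ such that $\int(1+v)^{-1}M_0(\dd v)<\infty$. We call the profile \emph{nonconstant} if $M_0\ne0$, that is, if $\Phi_0'(1)>0$. Inequality (\ref{second}) passes to the limit. By Lemma \ref{L1} and Cauchy's estimate, $D_0=\Psi_0-\Phi_0$ satisfies, for $s>0$ and $y\le y_0$,
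\begin{equation}\label{D0}
|D_0(s,sy)|+s|\partial_aD_0(s,sy)|\le Ch(y)\Phi_0(s),\qquad \RE D_0(s,sy)\le CH(y)\Phi_0(s).
\end{equation}
For every $r>0$, the rescaled pair $(\Phi_0^r,\Psi_0^r)$ is again a profile.

Put $\theta(s)=s\Phi'(s)/\Phi(s)\in(0,1]$. Its limit points at $s_*$ are the numbers $\Phi_0'(1)$. If $\theta(s)\to\beta$, then $\Phi$ is regularly varying at $s_*$ with index $\beta$.

\begin{lemma}\label{L2}
(a) If $T$ is not of Cauchy type, then $\theta^*=\limsup_{s\to s_*}\theta(s)<1$, and every profile has $M_0[0,v]\le ev^{1-\theta^*}$ for $v\le1$.

(b) Suppose that, for some fixed $\beta\in(0,1]$, every profile has the form $\Phi_0(a)=k+(1-k)a^\beta$ with $k\in[0,1]$. Then $\theta(s)$ converges to $0$ or to $\beta$.
\end{lemma}

\begin{proof}
(a) If $\theta^*=1$, some profile has $\Phi_0'(1)=1$, and so $\Phi_0(a)=a$ by concavity. Then $r_nV_{t/\Phi(r_n)}\to t$ in probability for each $t$. Therefore $e^{-t\Psi_0(1,1)}=e^{-t}Ee^{\ii tT}$, and $T$ is of Cauchy type. For the second claim, $M_0[0,v]\le e\Phi_0'(1/v)\le ev\Phi_0(1/v)\le ev^{1-\theta^*}$.

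(b) The function $\theta_0(a)=a\Phi_0'(a)/\Phi_0(a)$ satisfies $a\theta_0'=\theta_0(\beta-\theta_0)$. If $\theta$ did not converge, there would be $c\in(0,\beta)$ and $r_n\to s_*$ with $\theta(r_n)=c$ and $\theta'(r_n)\le0$. A resulting profile would have $\theta_0(1)=c$ and $\theta_0'(1)\le0$, which is impossible. So $\theta\to c$ for some $c$. Then $\theta_0\equiv c$, whence $c(\beta-c)=0$.
\end{proof}

\section{Relations that hold along subsequences}

The profiles obey different equations according to whether or not $T$ has a heavier tail than the Cauchy law. Note that $P\{|T|>x\}=O(1/x)$ if and only if $H(y)=O(y)$ as $y\searrow0$.

\begin{proposition}\label{P1}
Assume $\limsup_{x\to\infty}xP\{|T|>x\}=\infty$, and let
\[
\alpha=\sup\{p\in[0,1]:E|T|^p<\infty\}.
\]
There is a real constant $c$ such that every profile satisfies $\int\kappa(sv)M_0(\dd v)=0$ for all $s>0$, where
\[
\kappa(u)=\begin{cases}e^{-u}(u-1+\alpha-cu^\alpha),&\alpha<1,\\ e^{-u}(1-u\log u-cu),&\alpha=1.\end{cases}
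\]
\end{proposition}

In the opposite case we can define
\begin{equation}\label{ell}
\ell(w)=\exp E\log(w-\ii T),\qquad \RE w>0 .
\end{equation}
This function is familiar from the theory of Dirichlet means; see \cite{LR}. It satisfies $\RE\ell>0$, and $\ell'\equiv1$ if and only if $T$ is of Cauchy type.

\begin{proposition}\label{P2}
Assume $P\{|T|>x\}=O(1/x)$. For each $\eta>0$ there is $b_0>0$ such that every profile with $\Phi_0'(1)\ge\eta$ satisfies
\begin{equation}\label{exact}
\Psi_0(a,b)=\Phi_0(b\,\ell(a/b)),\qquad a>0,\ 0<b<b_0 .
\end{equation}
If some nonconstant profile has $\Phi_0(0+)>0$, then $T\eqd X$.
\end{proposition}

Once regular variation is known, the following result describes the limits.

\begin{proposition}\label{P3}
Let $\Phi$ be regularly varying at $s_*$ with index $\beta\in[0,1]$. Then $T_t$ converges in distribution if and only if (\ref{lambda}) holds, and the limit is given by (\ref{law}).
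\end{proposition}

\section{Proofs of results}

\subsection{A Cauchy transform identity}

Propositions \ref{P1} and \ref{P2} both come from the next lemma. Given a profile and $y>0$, write
\[
q=\Phi_0'(1),\qquad\gamma(s)=\Psi_0(s,sy),\qquad m(s)=\partial_a\Psi_0(s,sy).
\]

\begin{lemma}\label{L3}
Let $\eta\in(0,1]$. There are $\rho,\rho',y_1,C>0$, depending only on $\eta$ and the law of $T$, such that the following holds whenever $q\ge\eta$ and $y\le y_1$. Here $J=[1-\rho,1+\rho]$ and $A=\{z:||z|-1|<\rho'\}$.

(a) $|\Phi_0'-q|\le q/10$ on $J$.

(b) There is an analytic function $R$ on $A$, with $|R|\le C$, such that
\begin{equation}\label{cauchy}
\int_J\frac{m(s)\,\dd s}{\gamma(s)-z}+R(z)=-G(y)\log(-z)
\end{equation}
for negative $z\in A$. By analytic continuation, (\ref{cauchy}) persists along every path in $A\setminus\gamma(J)$ that starts on the negative axis.

(c) There is a primitive $W$ of $m$ on $(0,\infty)$ such that
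\[
|W(s)-G_X(y)\Phi_0(s)|\le6s\Phi_0'(s),\qquad \oint R(z)\dd z=-2\pi\ii\,W(1-\rho),
\]
where the integral is over any circle in $A$ centered at $0$.
\end{lemma}

\begin{proof}
On $[1/2,2]$, $|\Phi_0''|$ is bounded by an absolute constant. So (a) holds for a suitable $\rho<1/2$. Put $\rho'=\eta\rho/4$.

Let $r_n$ define the profile, and let $\Phi_n,\gamma_n,m_n$ be the corresponding functions before the limit. For $z<0$, multiply the rescaled form of (\ref{stj}) by $e^{zt}$ and integrate over $t>0$. Bounded convergence gives
\[
\int_0^\infty\frac{m_n(s)\,\dd s}{(\gamma_n(s)-z)^2}\longrightarrow-\frac{G(y)}z .
\]
Integrating from $-1$ to $z$, we get
\begin{equation}\label{global}
\int_0^\infty m_n(s)\Big[\frac1{\gamma_n(s)-z}-\frac1{\gamma_n(s)+1}\Big]\dd s\longrightarrow-G(y)\log(-z).
\end{equation}

Let $n$ be large. For $s>1+\rho$ we have $|\gamma_n(s)|\ge\Phi_n(s)\ge1+2\rho'$. For $s<1-\rho$ we have $|\gamma_n(s)|\le1-2\rho'$, provided $y_1$ is small. Indeed, this follows from Lemma \ref{L1} when $r_ns$ is close to $s_*$. Otherwise $s_*=\infty$ and $r_ns$ is bounded, so $\gamma_n(s)=O(1/\Phi(r_n))\to0$. Consequently $|\gamma_n(s)-z|\ge(1+\Phi_n(s))/C$ for $s\notin J$ and $z\in A$.

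Let $R_n(z)$ be the left side of (\ref{global}) minus $\int_Jm_n(\gamma_n-z)^{-1}\dd s$. Since $|m_n|\le\Phi_n'$, the function $R_n$ is analytic in $A$, and
\[
|R_n|\le C+C\int_0^\infty\Phi_n'(1+\Phi_n)^{-2}\dd s\le C,\qquad
\oint R_n\dd z=-2\pi\ii\int_0^{1-\rho}m_n\dd s .
\]
Pass to a subsequence along which $R_n\to R$ locally uniformly. Then (b) follows from (\ref{global}). Part (c) follows from (\ref{prim}), with $W(s)=\lim\int_0^sm_n$.
\end{proof}

Below we write $J_0=\{s:|s-1|<\rho'/4\}$.

\subsection{Proof of Proposition \ref{P1}}

Here $T$ is not of Cauchy type, so Lemma \ref{L2}(a) applies. Constant profiles satisfy the conclusion trivially. Fix a nonconstant profile and use Lemma \ref{L3} with $\eta=q$.

\smallskip\noindent\emph{Step 1: linearization.} We claim that for real $f\in C_c^\infty(J_0)$, as $y\searrow0$,
\begin{equation}\label{lin}
\int\big[f'(s)D_0(s,sy)+f(s)\partial_aD_0(s,sy)\big]\dd s=(G(y)-1)\int f\Phi_0'\,\dd s+O(h(y)^2),
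\end{equation}
uniformly for $f$ bounded in $C^4$.

We use an almost analytic extension, as in the Helffer--Sj\"ostrand formula. Let $g=f\circ\Phi_0^{-1}$ and
\[
\tilde g(x+\ii\tau)=\chi(\tau)\big(g(x)+\ii\tau g'(x)-\tfrac12\tau^2g''(x)\big),
\]
where $\chi$ is smooth, equals $1$ near $0$, and is supported in $|\tau|\le\rho'/4$. Then $\tilde g$ is supported in $A$ and $|\bar\partial\tilde g|\le C\tau^2$. By the Cauchy--Pompeiu formula,
\[
\int_J\tilde g(\gamma(s))m(s)\dd s=\frac1\pi\iint\bar\partial\tilde g(z)\int_J\frac{m(s)\dd s}{\gamma(s)-z}\,\dd x\,\dd\tau,\qquad z=x+\ii\tau .
\]
By (\ref{D0}), $\gamma(J)$ lies in a strip $|\tau|\le Ch(y)$. Outside this strip, (\ref{cauchy}) shows that the inner integral equals
\[
\ii\pi G(y)\operatorname{sgn}\tau-R(z)-G(y)\log z .
\]
Both this expression and the inner integral have bounded $L^1$ norm on the support of $\tilde g$. So replacing one by the other inside the strip costs $O(h(y)^2)$. The analytic terms integrate to zero against $\bar\partial\tilde g$, and $\iint\bar\partial\tilde g\operatorname{sgn}\tau=-\ii\int g$. Thus
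\[
\int_J\tilde g(\gamma(s))m(s)\dd s=G(y)\int f\Phi_0'\,\dd s+O(h(y)^2).
\]
Now insert $m=\Phi_0'+\partial_aD_0$ and $\tilde g(\gamma)=g(\Phi_0)+g'(\Phi_0)D_0+O(|D_0|^2)$, and use (\ref{D0}). This proves (\ref{lin}).

\smallskip\noindent\emph{Step 2: elimination of $X$.} For a signed measure $k$ on $(0,\infty)$ write
\[
(k\star g)(y)=\int g(yv)k(\dd v),\qquad k[p]=\int v^pk(\dd v).
\]
Fix nonzero, nonnegative functions $\zeta\in C_c^\infty(0,\infty)$ and $f\in C_c^\infty(J_0)$. Apply the real part of (\ref{lin}) with $xy$ in place of $y$ and with the test function $sf'(s)\zeta(xs)$. Integrate against $\dd x/x$ and put $u=xs$. The terms without $\zeta'$ on the left form an exact derivative in $s$ for fixed $u$, so they vanish. We are left with
\[
\iint f'(s)\zeta'(u)\RE D_0(s,uy)\,\dd s\,\dd u=-\iint H(uy/s)\,sf'(s)\Phi_0'(s)\zeta(u)\,\dd s\frac{\dd u}u+O(h(y)^2).
\]
Integrate by parts in $s$ on the left, and use $\partial_a\RE D_0(a,b)=-\int e^{-av}\delta(bv)M_0(\dd v)$, where $\delta=1-\RE\phi$. The result is
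\begin{equation}\label{conv}
\mu\star\bar\delta=\nu\star\bar H+O(h^2).
\end{equation}
Here
\[
\bar\delta(y)=-\int\zeta'(u)\delta(uy)\dd u,\qquad \bar H(y)=\int\zeta(u)H(uy)\frac{\dd u}u,
\]
\[
\mu(\dd v)=\Big(\int f(s)e^{-sv}\dd s\Big)M_0(\dd v),
\]
and $\nu$ is the image of $sf'(s)\Phi_0'(s)\dd s$ under $s\mapsto1/s$. Both sides of (\ref{conv}) are bounded, so it holds on all of $(0,\infty)$. By Lemma \ref{L2}(a), $\mu$ has no atom at $0$ and has moments of all orders $p>\theta^*-1$. We have
\begin{equation}\label{mom}
\mu[p]>0,\qquad \nu[p]=-\int f(s)\big(s^{1-p}\Phi_0'(s)\big)'\dd s,\qquad \nu[1]=\mu[1].
\end{equation}

Take two such pairs $(\mu_1,\nu_1)$ and $(\mu_2,\nu_2)$, possibly from different profiles and different $f$. Apply $\mu_2\star$ to the first relation (\ref{conv}) and $\mu_1\star$ to the second, and subtract. Since $h(yv)\le\max(1,v)h(y)$, we obtain
\begin{equation}\label{kH}
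|k\star H|\le Ch^2\quad\text{on }(0,\infty).
\end{equation}
Here $k$ is a signed measure with absolute moments of all orders $p>\theta^*-1$, and
\[
k[p]=\big(\mu_2[p]\nu_1[p]-\mu_1[p]\nu_2[p]\big)\int u^{p-1}\zeta(u)\dd u .
\]

\smallskip\noindent\emph{Step 3: the case $\alpha<1$.} We show that $k[\alpha]=0$. Suppose not. For small $\varepsilon>0$ and $L\geq1$ put
\[
\omega(y)=y^{-\alpha}\min(y^{-\varepsilon},Ly^\varepsilon),\qquad I_L=\int_0^\infty H(y)\omega(y)\frac{\dd y}y<\infty .
\]
The ratio $\omega(y/v)/\omega(y)$ lies between $v^\alpha e^{-\varepsilon|\log v|}$ and $v^\alpha e^{\varepsilon|\log v|}$. So we can fix $\varepsilon<1-\alpha$, independently of $L$, such that
\[
\Big|\int(k\star H)\,\omega\,\frac{\dd y}y\Big|\ge\tfrac12|k[\alpha]|\,I_L .
\]
Since $T$ is not identically zero, $h(y)\le C\int_1^\infty H(yv)v^{-2}\dd v$. Hence $\int h\omega\,\dd y/y\le CI_L$. Splitting the integral at a point $y'$, we get from (\ref{kH})
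\[
I_L\le Ch(y')I_L+C\int_{y'}^\infty y^{-\alpha-\varepsilon-1}\dd y .
\]
Choose $y'$ small and let $L\to\infty$. Then $\int_0^\infty H(y)y^{-\alpha-\varepsilon-1}\dd y<\infty$. This means $E|T|^{\alpha+\varepsilon}<\infty$, a contradiction.

Thus $c=\nu[\alpha]/\mu[\alpha]$ depends neither on the profile nor on $f$. By (\ref{mom}),
\[
-\big(s^{1-\alpha}\Phi_0'(s)\big)'=c\int e^{-sv}v^\alpha M_0(\dd v)
\]
for $s\in J_0$, and hence for all $s>0$ by analyticity. Multiplying by $s^\alpha$ gives the assertion.

\smallskip\noindent\emph{Step 4: the case $\alpha=1$.} Now $k[1]=0$ by (\ref{mom}). We show that $\int v\log v\,k(\dd v)=0$. Suppose not.

Put $F(y)=H(y)/y$ and $k_1(\dd v)=\big(\int_{(v,\infty)}u\,k(\dd u)\big)\dd v/v$. Since $k[1]=0$, the measure $k_1$ has absolute moments of all orders near $0$. Also
\[
k_1[0]=\int v\log v\,k(\dd v)\ne0,\qquad y\frac{\dd}{\dd y}(k_1\star F)(y)=\frac{(k\star H)(y)}y .
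\]
As $h(y)=O(y^{3/4})$, (\ref{kH}) shows that the last expression is integrable against $\dd y/y$. So $k_1\star F$ is bounded.

For $x>0$ let $\omega(y)=\min(y/x,x/y)^\varepsilon$. The integral $\int F\omega\,\dd y/y$ is finite because $\alpha=1$. As in Step 3, for a small fixed $\varepsilon$,
\[
\tfrac12|k_1[0]|\int F\omega\frac{\dd y}y\le\Big|\int(k_1\star F)\,\omega\frac{\dd y}y\Big|\le C,
\]
uniformly in $x$. Since $H$ is increasing, this gives $H(x)\le Cx$, contrary to our assumption.

It follows that the derivative $c$ of $\nu[p]/\mu[p]$ at $p=1$ depends neither on the profile nor on $f$. By (\ref{mom}) and analyticity,
\[
\frac{\Phi_0'(s)}s+\Phi_0''(s)\log s=\int e^{-sv}v(\log v+c)M_0(\dd v),\qquad s>0 .
\]
Multiplying by $s$ completes the proof. \hfill$\Box$

\subsection{Proof of Proposition \ref{P2}}

We may assume $\eta\le1$. Since $H(y)=O(y)$, (\ref{second}) and (\ref{D0}) give
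\begin{equation}\label{zyg}
|\gamma(s+u)+\gamma(s-u)-2\gamma(s)|\le C(u^2+yu),\qquad s\pm u\in J,\ u>0 .
\end{equation}

\smallskip\noindent\emph{Step 1: $\gamma$ is nearly affine at all scales.} We claim that there is $y_2=y_2(\eta)>0$ such that for $y\le y_2$,
\begin{equation}\label{lip}
|\gamma(s)-\gamma(s_0)-q(s-s_0)|\le\tfrac14q|s-s_0|,\qquad s_0\in J_0,\ s\in J .
\end{equation}
Otherwise there are $y_j\to0$, profiles with $q_j\ge\eta$, and points $s_j\in J_0$ such that (\ref{lip}) fails with $s_0=s_j$ for some $s$. Let $u_j>0$ be the supremum of $|s-s_j|$ over such $s$. By (\ref{D0}) and Lemma \ref{L3}(a), $u_j\to0$. Put
\[
g_j(x)=\frac{\gamma_j(s_j+u_jx)-\gamma_j(s_j)}{q_ju_j},\qquad s_j+u_jx\in J .
\]
Then $|g_j(x)-x|\le|x|/4$ for $|x|\ge1$, with equality at $x=1$ or $x=-1$.

By (\ref{zyg}), the second differences of $g_j$ tend to zero uniformly on bounded intervals. A continuous function on a compact interval whose second differences are at most $\varepsilon$ in modulus is within $\varepsilon$ of its affine interpolant; to see this, consider a point where the error is largest. So, along a subsequence, $g_j(x)\to Lx$ locally uniformly, with $|L-1|=1/4$. By (\ref{D0}) and Lemma \ref{L3}(a), we may also assume that $m_j(s_j+u_jx)/q_j\to L'$ boundedly, with $|L'-1|\le1/10$.

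Let $z_j^\pm=\gamma_j(s_j)\pm\ii q_ju_j$. For large $j$, the vertical half-lines going up from $z_j^+$ and down from $z_j^-$ miss $\gamma_j(J)$. So (\ref{cauchy}) holds at $z_j^\pm$, with $-\log(-z)$ continued to $-\log z\pm\ii\pi$. Subtract the two identities. Since $R$ has a uniformly bounded derivative near $1$, and $G(y_j)\to1$, we get
\[
\int\frac{m_j(s_j+u_jx)}{q_j}\,\frac{2\ii\,\dd x}{g_j(x)^2+1}\longrightarrow2\pi\ii .
\]
We have $|g_j(x)\pm\ii|\ge(1+|x|)/C$. By dominated convergence, the left side tends to $2\pi\ii L'/L$. Hence $L=L'$, a contradiction.

\smallskip\noindent\emph{Step 2: integration around a circle.} Decrease $y_2$ if necessary, and let $s_0\in J_0$. By (\ref{D0}), $\gamma(J)$ lies in a thin sector about the positive axis. Together with (\ref{lip}), this shows that $|\gamma(s)|-|\gamma(s_0)|$ has the sign of $s-s_0$ and has modulus at least $|s-s_0|/C$.

So the circle $|z|=|\gamma(s_0)|$, which lies in $A$, meets $\gamma(J)$ only at $\gamma(s_0)$. On this circle
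\[
|\gamma(s)-z|\ge\big(|s-s_0|+|z-\gamma(s_0)|\big)/C .
\]
We may therefore integrate (\ref{cauchy}) once around the circle, starting and ending at $\gamma(s_0)$, and use Fubini's theorem. The left side gives
\[
-2\pi\ii\int_{1-\rho}^{s_0}m\,\dd s-2\pi\ii\,W(1-\rho)=-2\pi\ii\,W(s_0).
\]
The right side gives $-2\pi\ii\,G(y)\gamma(s_0)$, because $z\log(-z)-z$ is a primitive of $\log(-z)$. Thus
\begin{equation}\label{Wg}
G(y)\gamma(s)=W(s),\qquad s\in J_0,\ y\le y_2 .
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.} Note that $\RE G>0$. By (\ref{Wg}), $\gamma$ is continuously differentiable on $J_0$, with $\gamma'=m/G(y)$. Since $\partial_a\Psi_0$ is jointly continuous, $\partial_b\Psi_0(s,sy)$ exists and equals $(1/G(y)-1)m(s)/y$.

Put $\ell(a,b)=\exp E\log(a-\ii bT)$, which equals $b\,\ell(a/b)$ for $b>0$. For real $a$ we have $a\,\partial_a\ell/\ell=G(b/a)$ and $b\,\partial_b\ell/\ell=1-G(b/a)$. Hence
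\begin{equation}\label{pde}
\partial_b\Psi_0=\frac{\partial_b\ell}{\partial_a\ell}\,\partial_a\Psi_0
\end{equation}
for $a\in J_0$ and $0<b<b_0:=y_2/2$. After integration in $b$ over a compact subinterval, both sides are analytic in $a$. Here we use $\RE(\partial_a\ell/\ell)>0$. So (\ref{pde}) holds for all $\RE a>0$ and $0<b<b_0$.

Let $\xi$ be large and positive. By Rouch\'e's theorem and the implicit function theorem, $\ell(a,b)=\xi$ has a unique solution $a(b)$ in $|a-\xi|<\xi/2$ for $0\le b<b_0$. This solution is continuous, is differentiable for $b>0$, and has $a(0)=\xi$. By (\ref{pde}), $\Psi_0(a(b),b)$ is constant, so it equals $\Phi_0(\xi)$. Varying $\xi$ and using analyticity in $a$, we obtain (\ref{exact}).

Finally let $y<b_0$. By (\ref{pde}), $G(y)\gamma'=m$ on $(0,1]$, so (\ref{Wg}) extends to that interval. Let $s\searrow0$. By (\ref{exact}) and Lemma \ref{L3}(c),
\[
G(y)\Phi_0(0+)=G_X(y)\Phi_0(0+).
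\]
If $\Phi_0(0+)>0$, the Stieltjes transforms of $T$ and $X$ agree on a segment, and so $T\eqd X$. \hfill$\Box$

\subsection{Proof of Proposition \ref{P3}}

\emph{Case 1: $\beta=0$.} Suppose $T_t$ converges. Every profile is constant, so $\Psi_0$ does not depend on $a$. By (\ref{D0}), $|D_0(1,1)|=|D_0(a,1)|\le Ch(1/a)\to0$ as $a\to\infty$. Hence $\lambda=1$.

Conversely, suppose $\lambda=1$. Since $|\Psi(s,sy)-\Psi(sy,sy)|\le|\Phi(s)-\Phi(sy)|$, we have $D(s,sy)=o(\Phi(s))$ for each $y$. By (\ref{stj}) and $\RE D\ge0$,
\[
E\frac1{1-\ii yT_t}=t\int_0^\infty\partial_a\Psi(s,sy)e^{-t\Phi(s)}\dd s+o(1).
\]
Integrate by parts, and use (\ref{prim}) together with $s\Phi'(s)=o(\Phi(s))$. The right side tends to $G_X(y)$, so $T_t\tod X$.

\smallskip\noindent\emph{Case 2: $\beta>0$.} Put $f(w)=\beta\int_1^wE(x-\ii X)^{\beta-1}\dd x$. Since $\Phi^r(a)\to a^\beta$, (\ref{der}) gives
\[
\partial_a\Psi^r(sw,s)\to s^{\beta-1}f'(w),\qquad \Psi^r(sw,s)-\Psi^r(s,s)\to s^\beta f(w).
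\]
The integrand in the rescaled form of (\ref{stj}) is dominated by $t(\Phi^r)'(sw)e^{-t\Phi^r(sw)}$. This bound converges pointwise, and its integral converges to the integral $1/w$ of its limit. So we may pass to the limit under the integral sign whenever the integrand converges.

If (\ref{lambda}) holds, then $\Psi^r(s,s)\to\lambda s^\beta$. Hence $E(w-\ii T_t)^{-1}$ tends to $f'(w)/(\beta(\lambda+f(w)))$, which is the right side of (\ref{law}). This limit is asymptotic to $1/w$ as $w\to\infty$. The continuity theorem for Stieltjes transforms gives convergence in distribution.

Conversely, if $T_t\tod T$, then for every profile and every $t>0$,
\[
E\frac1{w-\ii T}=\frac{f'(w)}\beta\int_0^\infty e^{-xf(w)}g_t(x)\dd x,
\]
where $g_t(x)=e^{-t\Psi_0(s,s)}$ with $s=(x/t)^{1/\beta}$. Here $|g_t(x)|\le e^{-x}$, $f(1)=0$ and $f'(1)\ne0$. By uniqueness of Laplace transforms, $g_t$ depends neither on $t$ nor on the profile. Taking $t=x$ shows that $e^{-x\Psi_0(1,1)}$, and hence $\Psi_0(1,1)$, is the same for all profiles. This is (\ref{lambda}). \hfill$\Box$

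\medskip
To verify Remark \ref{R2}, let $M^s$ be the measure with Laplace transform $(\Phi^s)'$. Then
\[
\Psi(s,s)/\Phi(s)=1+\int e^{-v}\,\frac{1-\phi(v)}v\,M^s(\dd v).
\]
If $E|X|<\infty$, then $(1-\phi(v))/v$ is bounded and continuous on $[0,\infty)$. So when $\Phi^s(a)\to a^\beta$, the right side converges, and its limit is $E(1-\ii X)^\beta$.

\subsection{Proofs of Theorems \ref{T1} and \ref{T2} and of Corollary \ref{C1}}

For a continuous, exponentially decaying function $\kappa$ on $[0,\infty)$, put
\[
\hat\kappa(\sigma)=\int_0^\infty\kappa(u)u^{\sigma-1}\dd u,\qquad\RE\sigma>0 .
\]
For a family of such functions, let $Z$ be the set of common zeros of the $\hat\kappa$, each counted with its least multiplicity. Call the family \emph{rigid} if $Z\cap(0,1]$ is empty, or consists of one simple zero $\sigma$ such that $Z$ contains no pair $\sigma\pm\ii\omega$ with $\omega>0$. Lemmas \ref{A1}--\ref{A3}, used below, are proved in the Appendix.

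We now prove Theorem \ref{T1}. If $\theta(s)\to0$, then $\Phi$ is slowly varying, and $T\eqd X$ by Proposition \ref{P3}. So assume $\theta^*=\limsup\theta(s)>0$.

\smallskip\noindent\emph{Case 1: $\limsup xP\{|T|>x\}=\infty$.} Let $\psi=\Gamma'/\Gamma$. The function $\kappa$ of Proposition \ref{P1} has
\[
\hat\kappa(\sigma)=\Gamma(\sigma+\alpha)\Big[\frac{\Gamma(\sigma)}{\Gamma(\sigma-1+\alpha)}-c\Big]\quad\text{or}\quad\hat\kappa(\sigma)=-\Gamma(\sigma+1)[\psi(\sigma)+c],
\]
according as $\alpha<1$ or $\alpha=1$. By Lemma \ref{A1}, the family $\{\kappa\}$ is rigid. By Lemmas \ref{L2}(a) and \ref{A2}(ii), each nonzero $M_0$ is a multiple of $v^{\sigma-1}\dd v$, with the same $\sigma\in(0,1)$. So every $\Phi_0$ has the form $k+(1-k)a^{1-\sigma}$. Lemma \ref{L2}(b) shows that $\Phi$ is regularly varying with index $1-\sigma$.

\smallskip\noindent\emph{Case 2: $P\{|T|>x\}=O(1/x)$.} For $w>0$ put
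\begin{equation}\label{kw}
\kappa_w(u)=e^{-wu}\phi(u)-\ell'(w)e^{-\ell(w)u},
\end{equation}
so that
\[
\hat\kappa_w(\sigma)=\Gamma(\sigma)\big[E(w-\ii X)^{-\sigma}-\ell'(w)\ell(w)^{-\sigma}\big].
\]
By Lemma \ref{A3}, this family is rigid. Differentiate (\ref{exact}) in $a$ and take $(a,b)=(sw,s)$. We find that every nonconstant profile satisfies
\begin{equation}\label{kM}
\int\kappa_w(sv)M_0(\dd v)=0,\qquad w>0,\ 0<s<b_0,
\end{equation}
where $b_0$ depends only on a lower bound for $\Phi_0'(1)$.

We first show that $\liminf\theta(s)>0$. Suppose instead that $\theta(s_n)\to0$ for some $s_n\to s_*$. Choose $\eta\in(0,\theta^*)$ so small that $Z\cap[1-\eta,1)$ is empty. Let $r_n$ be the first point to the right of $s_n$ at which $\theta=\eta$. Then $r_n\to s_*$. Also $r_n/s_n\to\infty$, since $s\theta'(s)\le\theta(s)$. A resulting profile therefore has $\Phi_0'(1)=\eta$ and $\Phi_0(a)\ge a^\eta$ for $a\le1$. Let
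\[
\sigma_+=\inf\Big\{\sigma>0:\int_{(1,\infty)}v^{-\sigma}M_0(\dd v)<\infty\Big\}.
\]
For $\sigma\in(\sigma_+,1]$ we have $\Phi_0(a)-\Phi_0(0+)=O(a^{1-\sigma})$ as $a\searrow0$. There are two possibilities.
\begin{itemize}
\item If $\Phi_0(0+)=0$, then $\sigma_+\ge1-\eta$. By (\ref{kM}) and Lemma \ref{A2}(i), $\sigma_+\in Z\cap[1-\eta,1)$. This contradicts the choice of $\eta$.
\item If $\Phi_0(0+)>0$, then $T\eqd X$ by Proposition \ref{P2}, and so $1\in Z$. Moreover $T$ is not of Cauchy type, so $\kappa_w(0)=1-\ell'(w)\ne0$ for some $w$. Lemma \ref{A2}(i) gives $\sigma_+\in Z\cap(0,1)$. This contradicts rigidity.
\end{itemize}

Thus $\Phi_0'(1)$ is bounded below over all profiles, and a single $b_0$ serves for all of them. Since rescaled profiles are profiles, (\ref{kM}) holds for all $s>0$.

If $T$ is not of Cauchy type, we conclude exactly as in Case 1. If $Ee^{\ii uT}=e^{-cu}$ for $u\geq0$, then $\ell(w)=w+c$ and $\kappa_w(u)=e^{-wu}(\phi(u)-e^{-cu})$. By uniqueness of Laplace transforms, $\phi(sv)=e^{-csv}$ for all $s>0$ and all $v$ in the support of $M_0$. As $X$ is not of Cauchy type, $M_0$ is concentrated at $0$. So $\Phi_0(a)=k+(1-k)a$, and Lemma \ref{L2}(b) gives $\theta\to1$.

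\smallskip
In all cases $\Phi$ is regularly varying, and its index $\beta$ equals $1$ exactly when $T$ is of Cauchy type. Now $\Phi(s)/s=\int_0^\infty e^{-sx}\overline\Lambda(x)\dd x$. By Karamata's Tauberian theorem, $\int_0^x\overline\Lambda$ is regularly varying with index $1-\beta$. For $\beta<1$, the monotone density theorem shows that $\overline\Lambda$ is regularly varying with index $-\beta$; see \cite[Section 1.7]{BGT}. This proves Theorem \ref{T1}.

Theorem \ref{T2} follows from Theorem \ref{T1} and Proposition \ref{P3}.

For Corollary \ref{C1}, let $N_t$ be an independent Poisson process of rate $1$. Then $T(N_t)\tod T$ as $t\to\infty$. Also $T(N_t)$ has the law of $T_t$ when $\Lambda$ is the law of $Y$ restricted to $(0,\infty)$. This $\Lambda$ is finite, so Theorem \ref{T1} applies with no further condition on $X$. \hfill$\Box$

\section{Appendix}

\subsection{Solving the convolution equations}

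\begin{lemma}\label{A1}
Let $0<\nu\le1$. In $\RE\sigma>0$, each of the functions $\psi(\sigma)$ and $\Gamma(\sigma)/\Gamma(\sigma-\nu)$ takes a given real value at most once. It does so only at a real point, where its derivative is positive.
\end{lemma}

\begin{proof}
We have
\[
\psi(\sigma)=\psi(1)+\sum_{n\ge0}\Big(\frac1{n+1}-\frac1{n+\sigma}\Big),\qquad
\frac{\Gamma(\sigma-\nu)}{\Gamma(\sigma)}=\sum_{n\ge0}\frac{c_n}{\sigma-\nu+n}.
\]
The second expansion comes from the beta integral, and has $c_0>0$ and $c_n\ge0$. So both functions in the lemma are nonreal for nonreal $\sigma$, and have positive derivative on $(0,\infty)$.
\end{proof}

The next proof uses Carleman's transform, the Fej\'er kernel device from Ikehara's theorem, and Landau's theorem \cite[Chapter II]{Wid}. The last of these says that the Laplace transform of a positive measure on a half-line is singular at its abscissa of convergence, if that abscissa is finite.

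\begin{lemma}\label{A2}
Let $M\ne0$ be a measure on $[0,\infty)$ with $\int(1+v)^{-1}M(\dd v)<\infty$. Suppose that $\int\kappa(sv)M(\dd v)=0$ for all $0<s<s_0$ and all $\kappa$ in a rigid family. Put $\sigma_+=\inf\{\sigma>0:\int_{(1,\infty)}v^{-\sigma}M(\dd v)<\infty\}$.

(i) Either $\sigma_+\in Z\cap(0,1)$, or $\sigma_+=0$ and $\kappa(0)=0$ for every $\kappa$.

(ii) If $s_0=\infty$ and $M[0,v]=O(v^\varepsilon)$ as $v\searrow0$ for some $\varepsilon>0$, then $M$ is a multiple of $v^{\sigma_+-1}\dd v$, and $\sigma_+\in Z\cap(0,1)$.
\end{lemma}

\begin{proof}
Let
\[
F_+(\sigma)=\int_{(1,\infty)}v^{-\sigma}M(\dd v),\qquad F_-(\sigma)=-\int_{[0,1]}v^{-\sigma}M(\dd v).
\]
Fix $s_1<s_0$. The function
\[
r_\kappa(\sigma)=\int_{(1,\infty)}\int_{s_1}^\infty\kappa(sv)s^{\sigma-1}\dd s\,M(\dd v)-\int_{[0,1]}\int_0^{s_1}\kappa(sv)s^{\sigma-1}\dd s\,M(\dd v)
\]
is analytic in $\RE\sigma>0$. Integrating the equation against $s^{\sigma-1}\dd s$ over $(0,s_1)$ gives $\hat\kappa F_+=r_\kappa$ for $\RE\sigma>\sigma_+$. By rigidity, some $\hat\kappa$ is not identically zero. So $F_+$ extends to a meromorphic function $F$ on $\RE\sigma>0$. Its poles lie in $Z$, with order at most the multiplicity.

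(i) If $\sigma_+>0$, then $\sigma_+$ is a pole by Landau's theorem. Also $\sigma_+<1$, because $F_+(1)<\infty$. If $\sigma_+=0$, let $\sigma\searrow0$. Then $\sigma\hat\kappa(\sigma)\to\kappa(0)$ and $\sigma r_\kappa(\sigma)\to-\kappa(0)M[0,1]$. If $\kappa(0)\ne0$, this gives $F_+(0+)=-M[0,1]$, which forces $M=0$.

(ii) The integral $F_-$ converges in a maximal half-plane $\RE\sigma<\sigma_-$, with $\sigma_->0$. Integrating the equation over $(s_1,\infty)$ shows that $F=F_-$ for $0<\RE\sigma<\sigma_-$. Since $F_+\ge0\ge F_-$ on the real axis and $M\neq0$, we must have $\sigma_-\le\sigma_+$. Both points are poles by Landau's theorem, so by rigidity they coincide.

Nonreal poles of $F$ occur in conjugate pairs. Rigidity therefore shows that the only pole on $\RE\sigma=\sigma_+$ is a simple one at $\sigma_+$, with residue $c$, say. Let $\mu$ be the image of $v^{-\sigma_+}M(\dd v)$ under $x=\log v$. As $\epsilon\searrow0$, locally uniformly in $\tau$,
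\[
\int e^{-\epsilon|x|-\ii\tau x}\mu(\dd x)=F(\sigma_++\epsilon+\ii\tau)-F(\sigma_+-\epsilon+\ii\tau)=\frac{2c\epsilon}{\epsilon^2+\tau^2}+o(1).
\]
Let $K$ be a Fej\'er kernel of any width, with integral $1$. It is nonnegative and its Fourier transform has compact support. Parseval's formula and monotone convergence give $\int K(x-x_0)\mu(\dd x)=c$ for every $x_0$. Letting the width tend to zero, we obtain $\mu(\dd x)=c\,\dd x$.
\end{proof}

\subsection{A characterization of the Cauchy type}

\begin{lemma}\label{A3}
Let $X$ and $T$ be real random variables with $P\{|T|>x\}=O(1/x)$. Define $\ell$ by (\ref{ell}) and $\kappa_w$ by (\ref{kw}). If the family $\{\kappa_w:w>0\}$ is not rigid, then $X$ is of Cauchy type.
\end{lemma}

\begin{proof}
By analyticity in $w$, a point $\sigma'$ belongs to $Z$ exactly when
\begin{equation}\label{zero}
E(w-\ii X)^{-\sigma'}=\ell'(w)\ell(w)^{-\sigma'},\qquad\RE w>0 .
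\end{equation}
Failure of rigidity provides $\sigma\in Z\cap(0,1]$ for which one of the following holds:

(a) $\sigma+\nu\in Z$ for some $\nu\in(0,1)$;

(b) $\sigma$ is a multiple zero;

(c) $\sigma+\nu\in Z$ for both $\nu=\ii\omega$ and $\nu=-\ii\omega$, where $\omega>0$.

\noindent It suffices to prove $\ell'\equiv1$. Indeed, (\ref{zero}) then reads $E(w-\ii X)^{-\sigma}=(w+c)^{-\sigma}$, and inverting the Laplace transform gives $\phi(u)=e^{-cu}$.

\smallskip\noindent\emph{Step 1: Mellin transforms.} The tail bound on $T$ shows that $\ell(w)/w-1$ and $\ell'(w)-1$ are $O(|w|^{-1}\log|w|)$ as $w\to\infty$ in $|\arg w|\le\pi/4$. Fix $c\in\mathbb C$ and a large $w_0$. Let $\chi$ be a smooth cutoff that vanishes on $(0,w_0/2]$ and equals $1$ on $[w_0,\infty)$. For real $w>0$ put
\[
\vartheta(w)=\chi(w)\Big(\frac{\ell(w-c)}w-1\Big),\qquad e(w)=(w\vartheta(w))' .
\]
Let $B(x)=E(x-c-\ii X)^{-2}-x^{-2}$ for $x\ge w_0$, and $B(x)=0$ otherwise. For $0<\RE\sigma'<2$ define
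\[
u_{\sigma'}(w)=\frac{w^{\sigma'}}{\Gamma(\sigma')\Gamma(2-\sigma')}\int_w^\infty(x-w)^{1-\sigma'}B(x)\dd x,\qquad N_{\sigma'}=u_{\sigma'}-e+\sigma'\vartheta .
\]
Since $|B(x)|\le Cx^{-2}$, we have $u_{\sigma'}(w)=O(\min(w^{\RE\sigma'},1))$. By the beta integral,
\[
u_{\sigma'}(w)=w^{\sigma'}E(w-c-\ii X)^{-\sigma'}-1,\qquad w\ge w_0 .
\]
So if $\sigma'\in Z$, then on $[w_0,\infty)$
\[
N_{\sigma'}=(1+e)(1+\vartheta)^{-\sigma'}-1-e+\sigma'\vartheta .
\]
At a multiple zero this identity may be differentiated once in $\sigma'$.

Let $N_j$ run over the functions $N_\sigma,N_{\sigma+\nu}$ in case (a), $N_\sigma,\partial_\sigma N_\sigma$ in case (b), and $N_\sigma,N_{\sigma\pm\ii\omega}$ in case (c). Then
\begin{equation}\label{N}
|N_j|\le C|\vartheta|(|\vartheta|+|e|)\ \text{ on }[w_0,\infty),\qquad |N_j(w)|\le C(w_0)w^{\sigma/2}\ \text{ on }(0,w_0),
\end{equation}
where the first constant does not depend on $w_0$.

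Write $\tilde f(z)=\int_0^\infty f(w)w^{z-1}\dd w$. Then $\tilde e(z)=-(z-1)\tilde\vartheta(z)$ for $\RE z<1$. For $-\RE\sigma'<\RE z<0$, another beta integral shows that $\tilde u_{\sigma'}(z)\Gamma(\sigma')/\Gamma(\sigma'+z)$ does not depend on $\sigma'$. Put
\[
a=\sigma+z-1,\qquad r_\nu(a)=\frac{\Gamma(\sigma+\nu)\Gamma(a)}{\Gamma(\sigma)\Gamma(a+\nu)} .
\]
Comparing $\sigma'=\sigma$ with $\sigma'=\sigma+\nu$, we obtain
\begin{equation}\label{m1}
a\,(1-r_\nu(a))\,\tilde\vartheta=\tilde N_\sigma-\frac a{a+\nu}\,r_\nu(a)\tilde N_{\sigma+\nu}.
\end{equation}
Differentiating at $\nu=0$ gives
\begin{equation}\label{m2}
a\,(\psi(a)-\psi(\sigma))\,\tilde\vartheta=(\psi(a+1)-\psi(\sigma))\tilde N_\sigma-\widetilde{\partial_\sigma N_\sigma}.
\end{equation}
We use (\ref{m1}) in cases (a) and (c), and (\ref{m2}) in case (b). By (\ref{N}), the relevant identities continue analytically to the strip $1-\sigma/2\le\RE z<1$.

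\smallskip\noindent\emph{Step 2: the multipliers.} Consider the half-plane $\RE a\ge\sigma/2$, that is, $\RE z\ge1-\sigma/2$.

In case (a), Lemma \ref{A1} shows that $1-r_\nu$ has only a simple zero, at $a=\sigma$. By Stirling's formula, $r_\nu\to0$ at infinity.

In case (b), $\psi(a)-\psi(\sigma)$ has only a simple zero, at $a=\sigma$. Both $\psi(a)$ and $\psi(a+1)$ are asymptotic to $\log a$.

In case (c), the functions $r_{\pm\ii\omega}$ are bounded. At infinity their product tends to $|\Gamma(\sigma+\ii\omega)|^2/\Gamma(\sigma)^2<1$. So $\max_\pm|1-r_{\pm\ii\omega}|$ is bounded below for large $|a|$. Suppose $r_{\ii\omega}(a)=r_{-\ii\omega}(a)=1$. Then $|\Gamma(a+\ii\omega)|=|\Gamma(a-\ii\omega)|$. The product formula
\[
\frac{\Gamma(x)^2}{|\Gamma(x+\ii\tau)|^2}=\prod_{n\ge0}\Big(1+\frac{\tau^2}{(x+n)^2}\Big),\qquad x>0,
\]
forces $a$ to be real. The same formula shows that $|r_{\ii\omega}|$ has negative derivative on $(0,\infty)$. So $a=\sigma$ is the only common zero of $1-r_{\pm\ii\omega}$, and it is simple.

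Note that $a-\sigma=z-1$. In each case it follows that $\tilde e$ continues analytically to the right as far as the $\tilde N_j$ do, and that $|\tilde e|\le C\sum_j|\tilde N_j|$ there.

Put $\|f\|_p^2=\int_0^\infty|f(w)|^2w^{2p-1}\dd w$. The Paley--Wiener theorem for a strip \cite[Chapter I]{PW} says that an analytic function with bounded $L^2$ norms on the vertical lines $p_1<\RE z<p_2$ is the Mellin transform of a single function having finite $\|\cdot\|_p$ for these $p$. Together with Plancherel's formula, it yields
\begin{equation}\label{carl}
\|e\|_p\le C\sum_j\|N_j\|_p,\qquad p\ge3/2,
\end{equation}
whenever the right side is finite. The constant is independent of $p$, $c$ and $w_0$.

\smallskip\noindent\emph{Step 3: conclusion.} First take $c=0$. By (\ref{N}), $N_j=O(w^{-2}\log^2w)$ at infinity. So (\ref{carl}) gives $\|e\|_{3/2}<\infty$. Hence $e$ is integrable, and $\lim_{w\to\infty}(\ell(w)-w)$ exists.

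Now take $c$ to be this limit. Then $w\vartheta(w)\to0$, so $\vartheta(w)=-\int_1^\infty e(wx)\dd x$. Minkowski's inequality gives $\|\vartheta\|_p\le2\|e\|_p$ for $p\ge3/2$. On $[w_0,\infty)$ we have $|N_j|\le Cw^{-1/2}(|\vartheta|+|e|)$. Starting from $p=3/2$ and increasing $p$ by $1/2$ at a time, we see from (\ref{carl}) that every $\|e\|_p$ is finite. Using (\ref{N}) and (\ref{carl}) once more,
\[
\|e\|_p\le C(w_0)\,w_0^{\,p}+Cw_0^{-1/2}\|e\|_p .
\]
Fix $w_0$ so large that the last term can be absorbed. Then $\|e\|_p=O(w_0^{\,p})$ as $p\to\infty$, which forces $e=0$ on $(w_0,\infty)$. By analyticity, $\ell'\equiv1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGT} N.H. Bingham, C.M. Goldie and J.L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{Brei} L. Breiman, On some limit theorems similar to the arc-sin law, \emph{Teor. Verojatnost. i Primenen.} 10 (1965), 351--360.

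\bibitem{Han} K. Handa, The two-parameter Poisson--Dirichlet point process, arXiv:0705.3496.

\bibitem{KM} P. Kevei and D.M. Mason, Randomly weighted self-normalized L\'evy processes, arXiv:1210.2411.

\bibitem{KM16} P. Kevei and D.M. Mason, On the Breiman conjecture, \emph{Proc. Amer. Math. Soc.} 144 (2016), 4043--4053.

\bibitem{Len} Lenzi, preprint on Breiman's conjecture, 2026; cited after \cite{Pav}.

\bibitem{LP} G. Letac and M. Piccioni, Dirichlet curves, convex order and Cauchy distribution, \emph{Bernoulli} 24 (2018), 1--29.

\bibitem{LR} A. Lijoi and E. Regazzini, Means of a Dirichlet process and multiple hypergeometric functions, arXiv:math/0410151.

\bibitem{MZ} D.M. Mason and J. Zinn, When does a randomly weighted self-normalized sum converge in distribution? \emph{Electron. Commun. Probab.} 10 (2005), 70--81.

\bibitem{PW} R.E.A.C. Paley and N. Wiener, \emph{Fourier Transforms in the Complex Domain}, American Mathematical Society, 1934.

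\bibitem{Pav} V. Pavlenkov, Subsequential version of Breiman's conjecture, arXiv:2610.29551.

\bibitem{Wid} D.V. Widder, \emph{The Laplace Transform}, Princeton University Press, 1941.

\end{thebibliography}

\end{document}
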